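# A short proof for rectilinear Steiner trees in narrow strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alkema and de Berg showed that a minimum rectilinear Steiner tree of $n$ random points in a strip of height $\delta$ can be computed in expected time $\min\{n^{O(\sqrt\delta)},2^{O(\delta\sqrt\delta)}n\}$. We give a short proof, using three exchange arguments and one standard sweep. It also improves the second bound to $2^{O(\sqrt\delta\log\delta)}n$. Their theorem on sparse point sets follows from the same lemmas.

## 1. Introduction

Let $P\subset\mathbb R\times[0,\delta]$ be a set of $n\ge2$ points, called *terminals*. A *minimum rectilinear Steiner tree* (MRST) is a shortest connected union of finitely many horizontal and vertical segments that contains $P$. Following [1], we consider two kinds of input.

- $P$ is **random** if its points are $p_i=(x_i,y_i)$ with $x_i=\Delta_0+\dots+\Delta_{i-1}$, where each $\Delta_j$ is exponential with mean 1, each $y_i$ is uniform in $[0,\delta]$, and all these variables are independent.
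- $P$ is **sparse** if every rectangle $[x,x+1]\times[0,\delta]$ contains $O(1)$ terminals.

As in [1], operations on coordinates take unit time and the terminals are sorted by $x$-coordinate. (Bucket sort achieves this in expected linear time for random input.) Throughout,
$$k=\lceil\sqrt\delta\,\rceil .$$

**Previous results.** For arbitrary planar point sets, Fomin et al. [2] compute an MRST in time $2^{O(\sqrt n\log n)}$. For points on $h$ horizontal lines, Cambazard and Catusse [3] achieve $O(nh5^h)$, improving on a line of work begun by Aho, Garey and Hwang [4].

For strips, Alkema and de Berg [1] obtain time $n^{O(k)}$ on sparse input. Their main theorem gives expected time $\min\{n^{O(k)},2^{O(k^3)}n\}$ on random input. They ask whether time $2^{O(\sqrt\delta\log\delta)}\operatorname{poly}(n)$ is possible. I know of no later improvement or simplification of their results.

We prove the following.

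> **Theorem 1.** An MRST of a random set can be computed in expected time $\min\{n^{O(k)},\,(2k)^{O(k)}n\}$, for every $\delta>0$.

> **Theorem 2** (Alkema and de Berg). An MRST of a sparse set can be computed in time $n^{O(k)}$.

Theorem 1 contains the main theorem of [1]. For $\delta\ge2$ its second bound is $2^{O(\sqrt\delta\log\delta)}n$, which answers their question for random input.

**What is simpler.** The proof in [1] has three main parts, and we replace each of them.

1. It bounds the number of crossings of a vertical line using Hwang's classification of full components [6] and an analysis of five types of edges. We compare the tree with a ladder (Lemma 2). Hwang's theorem is not needed.
2. It cuts the instance at "hard walls", which have probability $e^{-\Theta(\delta)}$, and then analyses each piece conditioned on containing no such wall. We stop each horizontal grid line separately (Lemma 3). The instance is never cut, so this conditioning disappears. Stopping one line has probability $\Omega(k^{-4})$, which is also why the bound improves.
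3. Between "soft walls" it runs a modified version of the subexponential algorithm of [2], using mirrored crossing patterns and representative sets, and it treats small $\delta$ separately. We use one column-by-column sweep, with no such subroutine, for both theorems and all $\delta$.

The only result on Steiner trees that we assume is **Hanan's theorem** [5]: some MRST lies in the grid formed by the horizontal and vertical lines through the terminals.

**Credit for ideas.** Sliding segments goes back to Hanan and Hwang [5, 6]. The ladder is a patching argument in the spirit of Karp [7] and Arora [8]. The sweep over non-crossing partitions is standard [1, 3]. Our blocking configuration is a local version of the hard wall of [1]. The idea of looking for $k$ consecutive gaps of total width $\Omega(k)$ comes from its soft walls.

## 2. Three exchange arguments

Call the horizontal and vertical lines through the terminals *rows* and *columns*. The *grid* is the graph whose vertices are their crossings and whose edges join consecutive crossings. Number the columns $1,\dots,N$ from left to right. *Gap* $i$ is the space between columns $i$ and $i+1$.

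Among the connected subgraphs of the grid that contain $P$, fix one, $T$, by the following rules in order of priority:

- **(a)** minimize the length $|T|$;
- **(b)** maximize the number of horizontal edges that have a terminal as an endpoint;
- **(c)** maximize the sum of the heights of the horizontal edges.

Then $T$ is a tree whose leaves are terminals, and it is an MRST by Hanan's theorem. A *run* is a maximal horizontal segment of $T$ of positive length. Let $X_i$ be the set of rows in which $T$ has an edge in gap $i$.

**Lemma 1.** *Every run contains a terminal.*

*Proof.* Suppose a run $S$ contains none. Let $u$ edges of $T$ leave $S$ upward and $d$ leave it downward, so that $u+d>0$.

If $u>0$, we can slide $S$ up to the next row, at distance $t$ say, deleting the $u$ upward edges and prolonging the $d$ downward ones. The result is a connected subgraph of the grid that contains $P$. Its length is at most $|T|+(d-u)t$, and is strictly less if the moved run shares an edge with $T$. If $d>0$, we can slide $S$ down in the same way.

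Rule (a) therefore forces $u=d>0$, and it forces the upward slide to preserve the length and create no shared edge. That slide does not decrease the count in (b), and it increases the sum in (c). This contradicts the choice of $T$. ∎

A *slab* is a rectangle $[x,x+w]\times[0,\delta]$ with $w>0$. A run *spans* the slab if it meets both vertical sides.

**Lemma 2.** *A slab of width $w$, with $m$ terminals strictly between its vertical sides, is spanned by at most $2\delta/w+m+1$ runs.*

*Proof.* Suppose $t\ge1$ runs span it. Delete the part of $T$ strictly between the vertical sides. This part has length at least $tw$. In its place insert a ladder consisting of the two vertical sides, the bottom side, and a horizontal rung through each of the $m$ terminals. The result is connected and contains $P$. Since $T$ is an MRST, $tw\le2\delta+(m+1)w$. ∎

For the third lemma, assume that each column $j$ contains exactly one terminal $p_j=(x_j,y_j)$. For $2\le j\le n-2$, say that gap $j$ **blocks** the row at height $y$ if

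- gaps $j-1$, $j$ and $j+1$ all have width greater than 1, and
- $y_j$ and $y_{j+1}$ both lie in $(y,y+1)$, or both lie in $(y-1,y)$.

**Lemma 3.** *If gap $j$ blocks a row, then that row is not in $X_j$.*

*Proof.* Suppose $T$ contains the edge $e$ from $v_j=(x_j,y)$ to $v_{j+1}=(x_{j+1},y)$, where $y$ is the height of the blocked row.

The path in $T$ from $p_j$ to $v_j$ has no edge longer than 1, since exchanging such an edge for the segment $p_jv_j$ would shorten $T$. But every horizontal grid edge that meets column $j$ is longer than 1. So this path is the vertical segment $p_jv_j$. Likewise, $T$ contains $p_{j+1}v_{j+1}$.

These two segments lie on the same side of $e$. Slide $e$ along them until it first meets $p_j$ or $p_{j+1}$. The new edge was not in $T$, because $T$ has no cycle. The move preserves connectivity and length. The new edge has a terminal as an endpoint and $e$ does not, contradicting (b). ∎

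## 3. The sweep

**Lemma 4.** *Suppose each column contains $O(1)$ terminals. Suppose we are given families $\mathcal F_1,\dots,\mathcal F_{N-1}$ of sets of rows, with $X_i\in\mathcal F_i$ for each $i$. Put $\mathcal F_0=\mathcal F_N=\{\emptyset\}$ and*
$$W_i=\sum_{X\in\mathcal F_i}4^{|X|}.$$
*Then an MRST can be computed in time $O\big(\sum_{i=0}^N W_i^3\big)$.*

*Proof.* We find a shortest path through a graph with layers $0,\dots,N$. A node of layer $i$ is a pair $(X,\pi)$, where $X\in\mathcal F_i$ and $\pi$ is a partition of $X$. We generate only the nodes that are reachable from layer 0.

*Arcs.* Take a node $(X,\pi)$ of layer $i-1$ and a set $X'\in\mathcal F_i$. On column $i$, mark the terminals and the points in the rows of $X\cup X'$. Choose any set of segments between consecutive marked points. Group the marked points into classes by joining those connected by a chosen segment and those whose rows lie in the same part of $\pi$.

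For $i<N$, accept the choice if every class meets a row of $X'$. For $i=N$, accept it if there is only one class. An accepted choice gives an arc to $(X',\pi')$, where $\pi'$ is the partition that the classes induce on $X'$. The arc *draws* the chosen segments and the edges of gap $i$ in the rows of $X'$. Its cost is their total length.

*Correctness.* Consider the drawing made by a path from layer 0 to a node $(X,\pi)$ of layer $i<N$. By induction, it contains the terminals of the first $i$ columns, each of its components has an edge in gap $i$, and $\pi$ records which of these edges lie in the same component. Hence a path to layer $N$ draws a connected set containing $P$, whose length is the cost of the path.

Conversely, some path draws $T$. Indeed, the maximal vertical segments of $T$ end at marked points, because its leaves are terminals. The corresponding choices are accepted, because $T$ is connected. So a shortest path draws an MRST.

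*Time.* Disjoint paths in a half-plane cannot join interleaved pairs of boundary points. So every reachable $\pi$ is a non-crossing partition of $X$. The number of these is a Catalan number, and is at most $4^{|X|}$.

Given $(X,\pi)$ and $X'$, there are $O(2^{|X|+|X'|})$ choices of segments. Each is processed in time polynomial in $|X|+|X'|$, including the lookup of $\pi'$ in a search tree attached to $X'$. The pair $X,X'$ thus costs $O(16^{|X|}4^{|X'|})$. Column $i$ costs $O(W_{i-1}^2W_i)=O(W_{i-1}^3+W_i^3)$. The full grid is never constructed. ∎

**Proof of Theorem 2.** Consider the two slabs of width $k$ on either side of column $i$. They contain $O(k)$ terminals. By Lemma 1, a run through gap $i$ either contains one of these terminals or spans one of the two slabs. Since $\delta\le k^2$, Lemma 2 gives $|X_i|\le ck$, where $c$ depends only on the sparseness constant.

Let $\mathcal F_i$ consist of all sets of at most $ck$ rows. Then $W_i=n^{O(k)}$, and Lemma 4 completes the proof. ∎

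## 4. Proof of Theorem 1

Almost surely no two terminals share a row or a column. Then $N=n$ and gap $j$ has width $\Delta_j$. We call the row through $p_a$ *row* $a$. Lemma 1 gives:

$$\text{if } a\in X_i,\text{ then } T \text{ contains the horizontal segment from } p_a \text{ to column } i. \tag{1}$$

Fix the constant $\varepsilon=1/(12\cdot25^6)$, and put $K=(4/\varepsilon+2)k=O(k)$. We make no attempt to optimize constants.

### The algorithm

We use (1) to restrict $X_i$ in two ways.

**Live rows.** Let $L_i$ be the set of rows $a$ that are not blocked by any gap between columns $a$ and $i$. By (1) and Lemma 3, $X_i\subseteq L_i$.

**Far rows.** For $r\ge1$, the $r$-th *left slab* of column $i$ lies between columns $i-rk$ and $i-(r-1)k$. The $r$-th *right slab* lies between columns $i+(r-1)k$ and $i+rk$. Call such a slab *thin* if both bounding columns exist and its width is less than $\varepsilon k$. Let $r_i$ be the least $r\ge1$ for which neither slab is thin. Call row $a$ *far* from $i$ if $|a-i|\ge r_ik$.

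By (1), each far row in $X_i$ carries a run that spans the $r_i$-th slab on its side. That slab exists, has width at least $\varepsilon k$, and has $k-1$ terminals strictly between its sides. By Lemma 2, the number of far rows in $X_i$ is at most
$$2\left(\frac{2\delta}{\varepsilon k}+k\right)\le K.$$

The algorithm runs the sweep of Lemma 4 with
$$\mathcal F_i=\{X\subseteq L_i:\ X\text{ has at most }K\text{ rows far from }i\}\qquad(1\le i<n).$$
We have just shown that $X_i\in\mathcal F_i$, so it returns an MRST.

### The running time

Fewer than $2kr_i$ rows are not far from $i$. Choosing these rows and the far rows separately gives
$$W_i\le A_iB_i,\qquad\text{where}\quad A_i=(1+4)^{2kr_i}=25^{kr_i},\quad B_i=(1+4|L_i|)^K .$$

To compute all the lists $L_i$, walk left and right from each terminal until its row is blocked or the input ends. This takes time $O(\sum_i|L_i|)$. Finding $r_i$ and listing $\mathcal F_i$ takes time $O(r_i+|L_i|+W_i)$. Since $(A_iB_i)^3\le A_i^6+B_i^6$, the total time, including the sweep, is
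$$O\Big(\sum_{i=1}^n\big(A_i^6+B_i^6\big)\Big). \tag{2}$$
It remains to bound two expectations.

**The expectation of $A_i^6$.** The joint density of $k$ gap widths is at most 1. So the probability that a given slab is thin is at most the volume of a simplex,
$$\frac{(\varepsilon k)^k}{k!}\le(e\varepsilon)^k .$$
For each $r$, the probability that at least one of the two $r$-th slabs is thin is therefore at most $2(e\varepsilon)^k\le(6\varepsilon)^k$. Different values of $r$ involve disjoint sets of gaps, so $\Pr[r_i\ge r]\le(6\varepsilon)^{k(r-1)}$. By the choice of $\varepsilon$,
$$\mathbb E[A_i^6]\le\sum_{r\ge1}25^{6kr}(6\varepsilon)^{k(r-1)}=25^{6k}\sum_{r\ge1}2^{-k(r-1)}\le2\cdot25^{6k}. \tag{3}$$

**The expectation of $B_i^6$.** Fix a row $a$ and its height $y_a$. Put $\ell=\delta/(2k^2)$, so that $\ell\le\min\{1/2,\delta/2\}$. At least one of the intervals $(y_a,y_a+\ell)$ and $(y_a-\ell,y_a)$ lies in $[0,\delta]$. Choose one that does and call it $I$.

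Between columns $a$ and $i$ there are $\lfloor|a-i|/3\rfloor$ disjoint triples of consecutive gaps. The middle gap $j$ of a triple blocks row $a$ whenever
$$\Delta_{j-1},\Delta_j,\Delta_{j+1}>1\quad\text{and}\quad y_j,y_{j+1}\in I.$$
Neither $j$ nor $j+1$ equals $a$, and different triples involve different variables. For fixed $y_a$, these events are thus independent, and each has probability $q=e^{-3}/(4k^4)$. Hence
$$\Pr[a\in L_i]\le(1-q)^{\lfloor|a-i|/3\rfloor}.$$

Let $D=\max_{a\in L_i}\lfloor|a-i|/3\rfloor$, which is defined because $i\in L_i$. At most six indices $a$ satisfy $\lfloor|a-i|/3\rfloor=t$, so $\Pr[D=t]\le6(1-q)^t$. Also $|L_i|\le6D+5$, so $1+4|L_i|\le24(D+1)$.

Put $s=6K$, an integer of size $O(k)$. Using $(t+1)^s\le s!\binom{t+s}{s}$ and the negative binomial series, we get
$$\mathbb E[B_i^6]\le6\cdot24^s\,s!\sum_{t\ge0}\binom{t+s}{s}(1-q)^t=\frac{6\cdot24^s\,s!}{q^{s+1}}=(2k)^{O(k)}. \tag{4}$$

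By (2), (3) and (4), the expected running time is $(2k)^{O(k)}n$. Replacing (4) by the trivial bound $B_i^6\le(1+4n)^{6K}$ shows that it is also $n^{O(k)}$. ∎
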